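\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZK}{\mathcal{Z}_K}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Limits of points and the Halperin--Carlsson conjecture]
{Limits of points, moment-angle complexes and a relative Halperin--Carlsson inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

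\begin{abstract}
We prove that if a finite-dimensional complex over a polynomial ring in $r$ variables, in characteristic zero, is annihilated by a limit of ideals of $D$ points, then the dimension of its homology is at most $(e/4)^rD$ times its total Betti number. From this we deduce a lower bound for the rational cohomology of every finite torus complex which maps equivariantly to the moment-angle complex of a Cohen--Macaulay simplicial complex. As an application, let a torus of maximal rank $r$ act almost freely, in the standard way, on the moment-angle manifold of a simple $n$-polytope. Then every invariant subcomplex containing the common zeros of at most $n/4-1$ equivariant functions of positive weights has total rational Betti number at least $(3/e)^r$. No formality or Euler characteristic assumption is made on the subcomplex.
\end{abstract}

\maketitle

\section{Introduction}

We begin by fixing notation. For a space $Y$ put $b(Y)=\sum_i\dim_\Q H^i(Y;\Q)$. The letter $e$ always denotes the base of the natural logarithm. Let $\kk$ be a field, $R=\kk[t_1,\dots,t_r]$ with $r\geq1$, and $\mm=(t_1,\dots,t_r)$. A \emph{differential module} is a $\Z/2\Z$-graded $R$-module $M$ with an odd $R$-linear endomorphism of square zero. Complexes and dg modules are examples. We write
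$$h(M)=\dim_\kk H(M),\qquad \beta(M)=h\big(M\otimes_R\Kos(t_1,\dots,t_r)\big),$$
where $\Kos$ is the Koszul complex. Thus $\beta(M)$ is the total Betti number of $M$.

We call an ideal $J\subset R$ a \emph{limit of $D$ points} if there are distinct polynomial arcs $\gamma_1,\dots,\gamma_D\in(s\,\kk[s])^r$ such that
$$J=\big\{g(t,0)\ \big|\ g\in\kk[t,s],\ g(\gamma_a(s),s)=0\text{ for }a=1,\dots,D\big\}.$$
Such an ideal is smoothable and has colength $D$. Our algebraic result compares the homology of a differential module with its total Betti number.

\begin{thm}[Length--Betti inequality]\label{alg}
Suppose that $\kk$ has characteristic zero and that $J\subset R$ is a limit of $D$ points. Then every finite-dimensional differential module $M$ with $JM=0$ satisfies
$$\beta(M)\ \geq\ \Big(\frac4e\Big)^r\,\frac{h(M)}{D}.$$
\end{thm}

\begin{rem}
Tensoring $M$ with the Koszul complex on a reduction of $J$ gives the elementary bound $\beta(M)\geq 2^rh(M)/\mult(J)$, where $\mult$ is the Hilbert--Samuel multiplicity. However, $\mult(J)$ can exceed the colength by a factor close to $r!$, and this destroys the exponential gain. The point of Theorem~\ref{alg} is that the colength itself appears, with the base $4/e=1.47\ldots$ still larger than $1$.
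\end{rem}

Now let $K$ be a simplicial complex of dimension $n-1$ on $[m]$, and let $\ZK$ be its moment-angle complex with the usual $T^m$-action. The largest rank of a subtorus acting almost freely on $\ZK$ is $m-n$. Cao and L\"u \cite{cl} and Ustinovsky \cite{u} proved that $b(\ZK)\geq2^{m-n}$. Their arguments use the full $T^m$-symmetry. Theorem~\ref{alg} lets us treat arbitrary spaces lying over $\ZK$, on which only the subtorus acts.

\begin{thm}\label{relative}
Let $K$ be Cohen--Macaulay over $\Q$, and let $G\subset T^m$ be a subtorus of rank $r=m-n$ acting almost freely on $\ZK$. If a finite $G$-CW complex $X$ admits an equivariant map to $\ZK$, then
$$b(X)\ \geq\ \Big(\frac4e\Big)^r\,\frac{b(X/G)}{b(\ZK/G)}.$$
\end{thm}

Here $b(\ZK/G)$ is the number of facets of $K$. The quotient on the right can be bounded from below when $X$ is cut out by equations. Let
$$P=\{x\in\mathbb R^n\mid\langle a_i,x\rangle+\alpha_i\geq0,\ i\in[m]\},\qquad a_i\in\Z^n,$$
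be a simple $n$-polytope with $m$ facets, and let $K$ be the nerve of its facets. Let $G$ be the identity component of the kernel of the map $T^m\to T^n$ defined by the $a_i$. It has rank $r=m-n$ and acts almost freely on the manifold $\ZK$. Call a character of $G$ \emph{positive} if it is the restriction of $z\mapsto\prod z_i^{\alpha_i'}$, where replacing $\alpha$ by $\alpha'\in\Z^m$ gives a polytope with the same normal fan.

\begin{thm}\label{zero}
In this situation, let $c<n$ be a nonnegative even integer, and let $V$ be a sum of at most $c$ positive characters of $G$. Let $X$ be a subcomplex of $\ZK$, for some finite $G$-CW structure, which contains the zero set of a continuous equivariant map $\ZK\to V$. Then
$$b(X)\ \geq\ \Big(\frac4e\Big(1-\frac cn\Big)\Big)^r.$$
\end{thm}

\begin{cor}\label{cor}
The bound of Theorem~\ref{zero} is exponential in $r$ whenever $c/n$ stays below a constant smaller than $1-e/4=0.32\ldots$. In particular, $b(X)\geq(3/e)^r>1.1^r$ if $c\leq n/4$.
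\end{cor}

\begin{rem}
The torus case of the Halperin--Carlsson conjecture reads as follows.
\begin{enumerate}
\item[$\bullet$] If $T^r$ acts almost freely on a nonempty finite complex $X$, then $b(X)\geq2^r$.
\end{enumerate}
It is due to Halperin \cite{h}, and its analogue for $(\Z/p)^r$ with mod $p$ coefficients is due to Carlsson \cite{ca}. VandeBogert \cite{v} has recently proved the case $p=2$, but this does not bound rational Betti numbers. For those, the published bounds valid for all $X$ are linear in $r$; see \cite{am,az}. Walker \cite{w} proved that $\beta(M)\geq2^r$ for nonzero modules of finite length when $2$ is invertible. Amann and Zoller \cite{az} deduced the conjecture under several formality hypotheses. Walker's method depends on the Euler characteristic of $M$, and for complexes the bound $2^r$ is false by Iyengar and Walker \cite{iw}. Theorem~\ref{alg} counts the even and the odd homology with the same sign, which is why Theorems~\ref{relative} and~\ref{zero} need no formality hypothesis on $X$.
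\end{rem}

\begin{rem}
We do not prove the conjecture. Our base is smaller than $2$, our coefficients are rational, and Theorem~\ref{relative} says nothing if $b(X/G)/b(\ZK/G)\leq(e/4)^r$. Proving $b(X)\geq 2^r$ whenever this quotient is at least $0.99^r$ would already settle the conjecture for all free actions. Indeed, a finite free $T^r$-complex $X$ maps to a product of $r$ odd spheres, and one may multiply both spaces by many copies of $S^3$ with the Hopf action.
\end{rem}

The proof of Theorem~\ref{alg} has two steps. We first treat the case where $M$ is annihilated by a power of $\mm$. For this we test $M$ against vector bundles on projective space, an idea taken from the Boij--S\"oderberg theory of Eisenbud--Schreyer \cite{es} and Eisenbud--Erman \cite{ee}. Our bundles come from cutting a trivial bundle in two, with weights placed at Chebyshev nodes. We then reduce to this case by the Frobenius map. That step uses the graded family of ideals attached to colliding points by Rashkovskii and Thomas \cite{rt}, the pigeonhole argument of Hochster and Huneke for symbolic powers \cite{hh}, and a theorem of Musta\c t\u a \cite{mu}.

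Section~\ref{s2} collects what we need about differential modules, homogeneous bundles and Chebyshev polynomials. Section~\ref{s3}, where the main work is done, contains the proof of Theorem~\ref{alg}. In Section~\ref{s4} we attach a differential module to each space over $\ZK$ and prove Theorem~\ref{relative}. Theorem~\ref{zero} is proved in Section~\ref{s5}.

\section{Differential modules and homogeneous bundles}\label{s2}

\subsection{Differential modules}
Let $M$ be a finite-dimensional differential module annihilated by a power of $\mm$. A bounded complex $E$ of $R$-modules has a bounded flat resolution $\widetilde E$, and we put $M\Lot E=M\otimes_R\widetilde E$. Then $E\mapsto H(M\Lot E)$ is a functor on the bounded derived category which turns triangles into exact sequences. We write $h(E)$ for the total dimension of the cohomology of $E$.

\begin{lem}\label{devissage}
If the cohomology of $E$ is finite-dimensional and annihilated by a power of $\mm$, then $h(M\Lot E)\leq\beta(M)\,h(E)$.
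\end{lem}

\begin{proof}
In the derived category $E$ is an iterated extension of $h(E)$ shifts of $\kk$, and $h(M\Lot\kk)=\beta(M)$.
\end{proof}

\begin{lem}\label{frob}
Let $\kk$ be perfect of characteristic $p$, and let $q$ be a power of $p$. Let $M^{(q)}$ be the base change of $M$ along $\varphi:R\to R$, $g\mapsto g^q$. Then $h(M^{(q)})=q^rh(M)$ and $\beta(M^{(q)})=\beta(M)$. If $JM=0$, then $M^{(q)}$ is annihilated by the ideal $J^{[q]}$ generated by the $q$-th powers of the elements of $J$.
\end{lem}

\begin{proof}
The map $\varphi$ is flat and $R/\mm^{[q]}$ has length $q^r$, which gives the first formula. Next, $M^{(q)}\otimes_R\Kos(t)\cong M\otimes_R\varphi_*\Kos(t)$, and $\varphi_*\Kos(t)$ is a bounded free resolution of $\kk$. This gives the second formula. The last assertion is clear.
\end{proof}

\subsection{Homogeneous bundles}\label{bott}
Let $r\geq2$. On $\PP^{r-1}_\Q$ consider the sequence $0\to U\to\Q^r\otimes\OO\to\OO(1)\to0$. For a bundle $W$ put $h^*(W)=\sum_i\dim H^i(\PP^{r-1},W)$. Let $S_\lambda$ denote the Schur functor of a weakly decreasing sequence $\lambda$ of integers, negative entries being allowed, and let $|\lambda|=\sum\lambda_i$. We use two classical facts; see \cite[Chapters 2 and 4]{we}.

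First, by the branching rule, for $\lambda=(\lambda_1,\dots,\lambda_r)$ the trivial bundle $S_\lambda(\Q^r)\otimes\OO$ has an increasing filtration by subbundles whose $d$-th quotient is
\begin{equation}\label{branch}
\bigoplus_{\mu}S_\mu(U)(d).
\end{equation}
The sum is over all $\mu=(\mu_1,\dots,\mu_{r-1})$ with $\lambda_i\geq\mu_i\geq\lambda_{i+1}$ and $|\lambda|-|\mu|=d$. These conditions force $\lambda_r\leq d\leq\lambda_1$.

Second, Bott's theorem and Weyl's dimension formula give, for every $w\in\Z$,
\begin{equation}\label{bottformula}
h^*\big(S_\mu(U)(w)\big)=\frac{\rank S_\mu(U)}{(r-1)!}\prod_{i=1}^{r-1}|w-\mu_i+i|.
\end{equation}

\subsection{Chebyshev nodes}
Let $I$ be a closed real interval of length $L$. Let $Q(z)=\prod_{j=1}^r(z-\xi_j)$, with $\xi_1>\dots>\xi_r$ in $I$, be the monic Chebyshev polynomial of $I$. We have $\max_I|Q|=2(L/4)^r$, so Markov's inequality gives $\max_I|Q'|\leq r^2(L/4)^{r-1}$.

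\begin{lem}\label{cheb}
If $\xi_i\geq\eta_i\geq\xi_{i+1}$ for $1\leq i\leq r-1$, then $\prod_i|z-\eta_i|\leq r^2(L/4)^{r-1}$ for all $z\in I$.
\end{lem}

\begin{proof}
By Lagrange interpolation,
$$\prod_i(z-\eta_i)=\sum_jw_j\frac{Q(z)}{z-\xi_j},\qquad w_j=\frac{\prod_i(\xi_j-\eta_i)}{\prod_{i\neq j}(\xi_j-\xi_i)}.$$
Interlacing gives $w_j\geq0$, and comparing leading coefficients gives $\sum w_j=1$. Finally, $|Q(z)/(z-\xi_j)|\leq\max_I|Q'|$ by the mean value theorem.
\end{proof}

\section{Limits of points and total Betti numbers}\label{s3}

\subsection{Cutting a trivial bundle}
In this subsection $r\geq2$ and $\PP^{r-1}=\operatorname{Proj}R$. The differential module $M$ is finite-dimensional and annihilated by a power of $\mm$. It is not assumed to carry an internal grading.

\begin{prop}\label{test}
Let $0\to W'\to\OO^{\rho}\to W\to0$ be an exact sequence of vector bundles on $\PP^{r-1}$, with $\rho\geq1$, over any field. Let $x,y\geq1$ be integers, and let $M'\subset M$ be a differential submodule with $\mm^yM'=0$. Then the rank of $H(M')\to H(M/\mm^xM)$ is at most
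$$\frac{\beta(M)}{\rho}\bigg(\sum_{j=0}^{x-1}h^*(W'(j))+\sum_{j=-(y+r-1)}^{-1}h^*(W(j))\bigg).$$
\end{prop}

\begin{proof}
Put $a=-(y+r-1)$. Let $F$ be the minimal graded free resolution of $R/\mm^y$. Its generators have degrees $0,y,y+1,\dots,y+r-1$, so $F^\vee=\operatorname{Hom}_R(F,R)$ vanishes in internal degrees below $a$. Let $\pi:F^\vee\to R$ be the projection onto $F_0^\vee$, and let
$$\vartheta:F^\vee\stackrel{\pi}{\longrightarrow}R\longrightarrow R/\mm^x$$
be the composite.

Since $\mm^yM'=0$, the rule $z\mapsto z\otimes1$ defines a chain map $M'\to M\otimes F^\vee$. The natural map $M'\to M/\mm^xM$ is the composite
$$M'\longrightarrow M\otimes F^\vee\stackrel{1\otimes\vartheta}{\longrightarrow}M\Lot R/\mm^x\longrightarrow M/\mm^xM.$$
By Lemma~\ref{devissage}, it is therefore enough to factor $\vartheta^{\oplus\rho}$ through a bounded complex $E$ of graded modules for which $h(E)$ is the expression in parentheses.

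For a bundle $\mathcal E$, let $\check C(\mathcal E)$ be the direct sum over $j\in\Z$ of the \v Cech complexes of $\mathcal E(j)$ for the standard affine cover. This is a bounded complex of graded $R$-modules. The surjection $\OO^\rho\to W$ gives a map $R^\rho\to\check C(W)$. Put
$$C=\operatorname{cone}\big(R^\rho\to\check C(W)\big)[-1],$$
with its projection $C\to R^\rho$. In internal degree $j<0$ we have $C_j=\check C(W)_j[-1]$. For $j\geq0$ the map $R_j\to\check C(\OO)_j$ is a quasi-isomorphism, so $C_j$ is quasi-isomorphic to $\check C(W')_j$. Hence the truncation by internal degree
$$E=C_{\geq a}/C_{\geq x}$$
has the required value of $h(E)$.

The complex $\operatorname{Hom}_R(F^\vee,\check C(W))=F\otimes_R\check C(W)$ is acyclic, because $F$ becomes contractible when any $t_i$ is inverted. So the composite $(F^\vee)^\rho\to R^\rho\to\check C(W)$ has a null-homotopy of internal degree zero. This lifts $\pi^{\oplus\rho}$ to a graded chain map $(F^\vee)^\rho\to C$, whose image lies in $C_{\geq a}$. On the other side, the map $C\to(R/\mm^x)^\rho$ vanishes on $C_{\geq x}$. Thus $\vartheta^{\oplus\rho}$ factors through $E$.
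\end{proof}

\begin{prop}\label{power}
For each $r\geq2$ there are positive integers $A$ and $p_0$ with the following property. If $\kk$ has characteristic $p>p_0$ and $\mm^{rA}M=0$, then
$$h(M)\leq5r^4\Big(\frac e4\Big)^rA^r\,\beta(M).$$
\end{prop}

\begin{proof}
Let $A$ be large. All implied constants below depend only on $r$. Let $Z_i\subset H(M)$ be the image of $H(\mm^{iA}M)$, which is also the kernel of $H(M)\to H(M/\mm^{iA}M)$. Then $Z_0=H(M)$ and $Z_r=0$.

Fix $i$ with $0\leq i<r$ and put
$$M'=\mm^{iA}M,\qquad x=(i+1)A,\qquad y=(r-i)A.$$
Then $\mm^yM'=0$, and $\dim Z_i/Z_{i+1}$ is the rank of $H(M')\to H(M/\mm^xM)$.

The interval $I=[-y,x]$ has length $L=(r+1)A$. Let $\xi_1>\dots>\xi_r$ be its Chebyshev nodes, and put $\lambda_l=\lfloor\xi_l\rfloor\in I$. Working first over $\Q$, let $\OO^\rho=S_\lambda(\Q^r)\otimes\OO$. Let $W'$ be the step of the filtration of Subsection~\ref{bott} made of the quotients \eqref{branch} with $d<0$. Then $W=\OO^\rho/W'$ is made of those with $d\geq0$.

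Consider a summand $S_\mu(U)(d+j)$ of a quotient of one of the bundles $W'(j)$ or $W(j)$ occurring in Proposition~\ref{test}. For $W'(j)$ we have $-y\leq d<0$ and $0\leq j<x$. For $W(j)$ we have $0\leq d\leq x$ and $-y-r<j<0$. In both cases $d+j$ is within distance $r$ of $I$. Also, $\mu_l-l$ is within distance $r$ of $[\xi_{l+1},\xi_l]$. So Lemma~\ref{cheb} gives
$$\prod_{l=1}^{r-1}|d+j-\mu_l+l|\leq r^2(L/4)^{r-1}+O(A^{r-2}).$$
The ranks of the summands add up to at most $\rho$. By \eqref{bottformula}, each of the $L+r-1$ terms in Proposition~\ref{test} is at most
$$\frac{\rho}{(r-1)!}\Big(r^2(L/4)^{r-1}+O(A^{r-2})\Big).$$

For fixed $A$, only finitely many exact sequences and twists are involved. They extend over an open subset of $\operatorname{Spec}\Z$, and the same estimates hold in every sufficiently large characteristic. Applying Proposition~\ref{test} and summing over $i$, we get
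$$h(M)\leq\beta(M)\Big(4r^4\,\frac{(r+1)^r}{4^r\,r!}\,A^r+O(A^{r-1})\Big).$$
Finally, $(r+1)^r/r!=\prod_{l=1}^r(1+1/l)^l\leq e^r$. It remains to choose $A$ large, and then $p_0$.
\end{proof}

\subsection{Fat points and Frobenius powers}
In this subsection $\kk$ is algebraically closed of characteristic $p>0$, and $J$ is the limit of the arcs $\gamma_1,\dots,\gamma_D$. Let $\pp_a\subset\kk[t,s]$ be the ideal generated by the $r$ components of $t-\gamma_a(s)$. For $\nu\geq1$, let $\ia_\nu\subset R$ be the image of $\bigcap_a\pp_a^\nu$ under $s\mapsto0$. The ideals $\ia_\nu$ decrease with $\nu$, and
$$\ia_1=J,\qquad\ia_\nu\ia_{\nu'}\subset\ia_{\nu+\nu'},\qquad\mm^{\nu D}\subset\ia_\nu\subset\mm.$$

\begin{lem}\label{family}
We have $\lim_{\nu\to\infty}\mult(\ia_\nu)/\nu^r=D$, and $\ia_{rq}\subset J^{[q]}$ for every power $q$ of $p$.
\end{lem}

\begin{proof}
The ring $\kk[t,s]/\bigcap_a\pp_a^\nu$ embeds in $\prod_a\kk[t,s]/\pp_a^\nu$, which is a free $\kk[s]$-module of rank $D\binom{\nu+r-1}{r}$. As the arcs are distinct, the embedding becomes an isomorphism over $\kk(s)$. So the first ring is free of the same rank, and
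$$\dim_\kk R/\ia_\nu=D\binom{\nu+r-1}r.$$
Musta\c t\u a's theorem \cite[Theorem 1.7]{mu} applies to any family of ideals of finite colength with $\ia_\nu\ia_{\nu'}\subset\ia_{\nu+\nu'}$ in an $r$-dimensional regular local ring containing a field. It says that
$$\lim_{\nu\to\infty}\frac{\mult(\ia_\nu)}{\nu^r}=\limsup_{\nu\to\infty}\frac{r!\,\operatorname{length}(R/\ia_\nu)}{\nu^r}.$$
This proves the first assertion.

Since $\pp_a$ has $r$ generators, $\pp_a^{rq}\subset\pp_a^{[q]}$. The Frobenius map of $\kk[t,s]$ is flat, so $\bigcap_a\pp_a^{[q]}=(\bigcap_a\pp_a)^{[q]}$. Setting $s=0$ gives the second assertion.
\end{proof}

\begin{prop}\label{charp}
Let $r\geq2$ and $p>p_0$. If $M$ is a finite-dimensional differential module with $JM=0$, then
\begin{equation}\label{weak}
h(M)\leq5r^4\Big(\frac e4\Big)^rD\,\beta(M).
\end{equation}
\end{prop}

\begin{proof}
Let $A$ be as in Proposition~\ref{power}. Let $q$ be a power of $p$, and put $\nu=\lceil q/A\rceil$. Since $\kk$ is infinite, there are $g_1,\dots,g_r\in\ia_\nu$ generating a reduction of $\ia_\nu R_\mm$. They form a regular sequence in $R_\mm$, and $R_\mm/(g)$ has length $\mult(\ia_\nu)$.

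Regard $M^{(q)}$ as a differential module over a second polynomial ring $R'=\kk[y_1,\dots,y_r]$, with $y_i$ acting as $g_i$. By Lemma~\ref{family},
$$(g)^{rA}\subset\ia_{\nu rA}\subset\ia_{rq}\subset J^{[q]},$$
so $(y_1,\dots,y_r)^{rA}$ annihilates $M^{(q)}$. By Lemmas~\ref{devissage} and~\ref{frob}, the total Betti number of $M^{(q)}$ over $R'$ is
$$h\big(M^{(q)}\otimes_R\Kos(g)\big)=h\big(M^{(q)}\Lot R_\mm/(g)\big)\leq\beta(M)\mult(\ia_\nu).$$
Proposition~\ref{power}, applied over $R'$, now gives
$$q^rh(M)=h(M^{(q)})\leq5r^4\Big(\frac e4\Big)^rA^r\mult(\ia_\nu)\,\beta(M).$$
Divide by $q^r$ and let $q\to\infty$. By Lemma~\ref{family}, $A^r\mult(\ia_\nu)/q^r$ tends to $D$.
\end{proof}

\subsection{Return to characteristic zero}

\begin{proof}[Proof of Theorem~\ref{alg}]
We first prove \eqref{weak} in characteristic zero, for $r\geq2$. Choose a homogeneous basis of $M$. Let $\Lambda\subset\kk$ be a finitely generated subring containing the coefficients of the arcs and the matrix entries of the $t_i$ and of the differential. This gives a model $M_\Lambda$ which is free over $\Lambda$. Let $\mathcal I$ be the kernel of the evaluation map
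$$\Lambda[t,s]\longrightarrow\Lambda[s]^D,\qquad g\longmapsto\big(g(\gamma_a(s),s)\big)_a.$$
For $g\in\mathcal I$ we have $g(t,0)\in J$, so $g(t,0)$ annihilates $M_\Lambda$.

By generic freeness, after inverting one element of $\Lambda$ we may assume that the cokernel of the evaluation map is flat over $\Lambda$. Then, for every homomorphism from $\Lambda$ to a field $\kappa$, the kernel of $\kappa[t,s]\to\kappa[s]^D$ is generated by $\mathcal I$. Inverting one more element, we may assume that the arcs stay distinct over every such $\kappa$, and that $M_\Lambda\otimes\kappa$ has the same $h$ and $\beta$ as $M$. So $M_\Lambda\otimes\kappa$ is annihilated by a limit of $D$ points. We can take $\kappa$ algebraically closed of characteristic $p>p_0$. Proposition~\ref{charp} then gives \eqref{weak} for $M$.

To remove the factor $5r^4$, let $r\geq1$ and $N\geq2$. Consider the $N$-fold tensor power of $M$ over $\kk$ as a differential module in $rN$ variables. The ring $\mathcal B=\kk[t,s]/\bigcap_a\pp_a$ is a free $\kk[s]$-submodule of $\kk[s]^D$. Hence its $N$-fold tensor power over $\kk[s]$ embeds in $\kk[s]^{D^N}$. This shows that the sum of the $N$ copies of $J$ is the limit of the $D^N$ arcs $(\gamma_{a_1},\dots,\gamma_{a_N})$. Both $h$ and $\beta$ are multiplicative by the K\"unneth formula. So \eqref{weak} yields
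$$h(M)^N\leq5(rN)^4\Big(\frac e4\Big)^{rN}D^N\beta(M)^N.$$
Take $N$-th roots and let $N\to\infty$.
\end{proof}

\section{Spaces over moment-angle complexes and their cohomologies}\label{s4}

\subsection{Moment-angle complexes}
Recall that $\ZK$ is the set of $z\in(D^2)^m$ for which $\{i\mid|z_i|<1\}$ is a face of $K$; see \cite{bp}. Let $\Q[K]$ be the face ring, a quotient of $H^*(BT^m;\Q)=\Q[v_1,\dots,v_m]$. In this section $K$ and $G$ are as in Theorem~\ref{relative}, and $f$ is the number of facets of $K$. All facets have $n$ vertices.

The kernel of $H^*(BT^m;\Q)\to H^*(BG;\Q)$ is generated by $n$ linear forms $\theta_1,\dots,\theta_n$. Complete them to a basis by linear forms $t_1,\dots,t_r$, and identify $H^*(BG;\Q)$ with $R=\Q[t]$. The action is almost free exactly when $G\cap T^\sigma$ is finite for each facet $\sigma$. Equivalently, $\theta:\Q^\sigma\to\Q^n$ is bijective for each facet. Thus $\theta$ is a system of parameters of $\Q[K]$. Since $K$ is Cohen--Macaulay, $\Q[K]$ is free over $\Q[\theta]$, and its rank is its degree $f$. Put
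$$B=\Q[K]/(\theta)=R/J.$$

\begin{lem}\label{smooth}
The ideal $J$ is a limit of $f$ points.
\end{lem}

\begin{proof}
For $w\in\Q^n$ and a facet $\sigma$, let $z_\sigma\in\Q^\sigma\subset\Q^m$ be the solution of $\theta(z_\sigma)=w$. For general $w$ the support of $z_\sigma$ is exactly $\sigma$. So the points $z_\sigma$ are distinct. As they have the same $\theta$-coordinates, the arcs $\gamma_\sigma(s)=s\,t(z_\sigma)$ are distinct too.

The ring $\mathcal B=\Q[K][s]/(\theta-sw)$ is a quotient of $\Q[t,s]$, and it is free of rank $f$ over $\Q[s]$. Evaluation at the points $sz_\sigma$ gives a map $\mathcal B\to\Q[s]^f$. This map becomes surjective over $\Q(s)$, so it is injective by comparison of ranks. Therefore the kernel of $\Q[t,s]\to\mathcal B$ consists of the polynomials vanishing on all the arcs. Finally, $\mathcal B/s\mathcal B=B$.
\end{proof}

\subsection{Cohomology}
We write $Y_G$ for the Borel construction of a $G$-space $Y$, and $A_{PL}$ for Sullivan's polynomial forms. The space $(\ZK)_{T^m}$ has rational cohomology $\Q[K]$, and it is formal by a theorem of Notbohm and Ray \cite{nr}. We also use the standard model of a principal torus bundle $Y'\to Y$: the Koszul complex of $A_{PL}(Y)$ on cocycles representing the Chern classes is a model of $Y'$. See \cite{fht} for this and for semifree resolutions.

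\begin{prop}\label{model}
We have $H^*_G(\ZK;\Q)=B$, so that $b(\ZK/G)=f$. If $X$ is a finite $G$-CW complex with an equivariant map to $\ZK$, then there is a finite-dimensional differential $R$-module $M$ with
$$JM=0,\qquad h(M)=b(X/G),\qquad\beta(M)=b(X).$$
\end{prop}

\begin{proof}
The map $(\ZK)_G\to(\ZK)_{T^m}$ is a principal $T^m/G$-bundle whose rational Chern classes may be taken to be $\theta_1,\dots,\theta_n$. Its total space is therefore modelled by the Koszul complex of $\Q[K]$ on $\theta$. This complex is quasi-isomorphic to $B$, because $\theta$ is a regular sequence. So there are quasi-isomorphisms of commutative cochain algebras
$$B\longleftarrow\mathcal S\longrightarrow A_{PL}\big((\ZK)_G\big)$$
which match the classes $t_i$ on the two sides. Choose cocycles of $\mathcal S$ representing the $t_i$. Then all three algebras become $R$-algebras, and $R\to B$ is the quotient map.

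The map $X\to\ZK$ makes $A_{PL}(X_G)$ a dg $\mathcal S$-module. Let $\mathcal P$ be a semifree resolution of it, and put $M_0=B\otimes_{\mathcal S}\mathcal P$. Then
$$M_0\longleftarrow\mathcal P\longrightarrow A_{PL}(X_G)$$
are $R$-linear quasi-isomorphisms, and $JM_0=0$. The actions on $\ZK$ and on $X$ are almost free, so their rational equivariant cohomology is that of the orbit space. Thus $b(\ZK/G)=f$ and $h(M_0)=b(X/G)$. The model of the principal bundle $EG\times X\to X_G$ gives $\beta(M_0)=b(X)$.

It remains to make $M_0$ finite-dimensional. In the cohomological grading, $B^0=\Q$ and $B^1=0$, and both $B$ and $H(M_0)$ are finite-dimensional. Hence the minimal semifree resolution $M_1$ of $M_0$ over $B$ is bounded below and finite-dimensional in each degree. Take $N$ above the top degree of $H(M_1)$. The sum of $M_1^{>N}$ and a complement to the cocycles in $M_1^N$ is an acyclic dg $B$-submodule. The quotient $M$ of $M_1$ by this submodule has all the required properties.
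\end{proof}

\begin{proof}[Proof of Theorem~\ref{relative}]
By Lemma~\ref{smooth}, Theorem~\ref{alg} applies to the differential module of Proposition~\ref{model}, with $D=f=b(\ZK/G)$.
\end{proof}

\section{Application to equivariant zero sets in moment-angle manifolds}\label{s5}

Now let $K$ and $G$ come from a simple polytope, as in Theorem~\ref{zero}. Then $K$ is a sphere, so Section~\ref{s4} applies. Grade $B=\bigoplus_{i=0}^nB_i$ by polynomial degree, and put $\tau(a)=\sum_{i\leq a}\dim B_i$. We need a weak form of Macaulay's growth bound.

\begin{lem}\label{growth}
For $0\leq j\leq a$ we have $\tau(a-j)\geq\big(1-\frac j{a+1}\big)^r\tau(a)$.
\end{lem}

\begin{proof}
Fix an initial ideal of $J$. Call a monomial in $t_0,t_1,\dots,t_r$ standard if it lies outside this ideal after setting $t_0=1$. Divisors of standard monomials are standard. Exactly $\tau(a)$ of the $\binom{a+r}r$ monomials of degree $a$ are standard.

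Choose a monomial $t^u$ of degree $a\geq1$ uniformly at random, and divide it by $t_i$ with probability $u_i/a$. The result $t^{u'}$ is uniformly distributed in degree $a-1$, because $\sum_i(u_i'+1)=a+r$ does not depend on $u'$. Hence $\tau(a)/\binom{a+r}r$ is nonincreasing in $a$, and
$$\frac{\tau(a-j)}{\tau(a)}\geq\prod_{i=1}^r\frac{a-j+i}{a+i}\geq\Big(1-\frac j{a+1}\Big)^r.\qedhere$$
\end{proof}

The algebra $B$ satisfies Poincar\'e duality with top degree $n$. The class in $B_1$ of a positive character is $\sum\alpha_i'v_i$. We use the mixed hard Lefschetz theorem for simple polytopes \cite{t,cat}: if $2i\leq n$ and $\omega_1,\dots,\omega_{n-2i}$ are classes of positive characters, then multiplication by their product is an isomorphism $B_i\to B_{n-i}$.

\begin{proof}[Proof of Theorem~\ref{zero}]
Adding positive characters to $V$, we may assume that it has exactly $c$ summands. Its equivariant Euler class is then $\varepsilon=\omega_1\cdots\omega_c\in B_c$.

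The class $\varepsilon$ vanishes on $\ZK\setminus X$, since the given map has no zeros there. A class $g\in B$ which vanishes on $X$ also vanishes on an invariant open neighbourhood of $X$. These two open sets cover $\ZK$, so $g\varepsilon=0$. Thus the kernel of $B\to H^*_G(X;\Q)$ is contained in the annihilator of $\varepsilon$, and
$$b(X/G)\geq\dim\varepsilon B.$$

By the mixed hard Lefschetz theorem, $\varepsilon:B_i\to B_{i+c}$ is injective when $2i\leq n-c$. By duality, this map has the same rank for $i$ and for $n-c-i$. Consequently
$$\dim\varepsilon B=\sum_{i=0}^{n-c}\dim B_{\min(i,\,n-c-i)}=\tau\Big(\Big\lfloor\frac n2\Big\rfloor-\frac c2\Big)+\tau\Big(\Big\lfloor\frac{n-1}2\Big\rfloor-\frac c2\Big).$$
For $c=0$ the right side is $\dim B$. Apply Lemma~\ref{growth} with $j=c/2$, and with $a=\lfloor n/2\rfloor$ and $a=\lfloor(n-1)/2\rfloor$. In both cases $j\leq a$ and $a+1\geq n/2$. We obtain
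$$b(X/G)\geq\Big(1-\frac cn\Big)^r\dim B=\Big(1-\frac cn\Big)^r\,b(\ZK/G).$$
Theorem~\ref{relative} now gives the stated bound, and Corollary~\ref{cor} follows at once.
\end{proof}

\end{document}
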